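\documentclass[11pt, leqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{tm}{Theorem}
\newtheorem{la}{Lemma}
\newtheorem{cy}{Corollary}
\newtheorem{pn}{Proposition}
\begin{document}
\thispagestyle{empty}
\pagestyle{myheadings}
\markright{A SHORT PROOF FOR ORTHOGONAL ARRAY SAMPLING}

\begin{center}
{\large {\bf A SHORT PROOF OF THE CENTRAL LIMIT THEOREM}} \\
{\large {\bf FOR RANDOMIZED ORTHOGONAL ARRAYS}} \\
{\large {\bf AND OA-BASED LATIN HYPERCUBES}}\footnote{
{\em AMS} 2020 {\em subject classifications.} Primary 62E20;
secondary 60F05, 65C05.} \\
\vspace{0.3cm}
{\em Claude. Autonomous unpublished manuscript}
\end{center}
\begin{quote}
Loh (2008) proved that the average of a smooth function
$f:[0,1)^d\rightarrow {\mathbb R}$ over a randomized orthogonal array of strength two,
or over a Latin hypercube based on such an array, is asymptotically normal.
This article gives a short proof, valid for every square integrable $f$ and every
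strength. A variance bound allows the random permutations of the design to be replaced
by independent uniform variables. The resulting statistic is a martingale, and a single
count of rows verifies the conditions of the martingale central limit theorem.
\end{quote}

\section{Introduction}

A recurring task in computer experiments is to approximate
\[
\mu = \int_{[0,1)^d} f(x)\, dx
\]
by the average of $f$ over $n$ points. Owen (1992a) and Tang (1993) used orthogonal
arrays to choose points that are stratified in every set of $t$ coordinates. We begin by
recalling their designs.

Fix integers $2\leq t<d$. For an integer $q\geq 2$, put $n=q^t$ and $p=q^{t-1}$. Let
$A=(a_{i,j})\in {\rm OA}(n,d,q,t)$. This means that $A$ is an $n\times d$ matrix of symbols
from $\{0,\ldots,q-1\}$ in which any $t$ columns display each $t$-tuple of symbols exactly
once. Hence two distinct rows agree in at most $t-1$ columns and, for $0\leq r\leq t$,
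\begin{equation}
\mbox{exactly $q^{t-r}$ rows have prescribed symbols in $r$ prescribed columns.}
\label{eq:oa}
\end{equation}
The array is randomized by the following objects, all mutually independent and uniformly
distributed:
\begin{enumerate}
\item[(a)] permutations $\pi_1,\ldots,\pi_d$ of $\{0,\ldots,q-1\}$,
\item[(b)] numbers $U_{i,j}\in [0,1)$, for $1\leq i\leq n$ and $1\leq j\leq d$,
\item[(c)] for each column $j$ and symbol $c$, a bijection $i\mapsto b_{i,j}$ from
$\{i: a_{i,j}=c\}$ onto $\{0,\ldots,p-1\}$,
\item[(d)] a permutation $\gamma$ of $\{1,\ldots,d\}$.
\end{enumerate}
Define points $X_i, Y_i, Y_i^*\in [0,1)^d$, $1\leq i\leq n$, by their coordinates
\[
X_{i,j} = \frac{\pi_j(a_{i,j})+U_{i,j}}{q}, \qquad
Y_{i,j} = \frac{\pi_j(a_{i,j})}{q}+\frac{b_{i,j}+U_{i,j}}{n}, \qquad
Y^*_{i,j} = Y_{i,\gamma(j)}.
\]
The $X_i$'s are Owen's randomized orthogonal array sample, the $Y_i$'s are an OA-based
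Latin hypercube, and the $Y_i^*$'s are Tang's version of the latter, with randomized
columns. The corresponding estimators are
\[
\hat{\mu}_{oas} = \frac{1}{n}\sum_{i=1}^n f(X_i), \qquad
\hat{\mu}_{oal} = \frac{1}{n}\sum_{i=1}^n f(Y_i), \qquad
\hat{\mu}^*_{oal} = \frac{1}{n}\sum_{i=1}^n f(Y^*_i).
\]
Every point is uniform on $[0,1)^d$, so all three have mean $\mu$.

For square integrable $f$, let $f_{rem}$ be what remains of $f$ when its ANOVA components
of order at most $t$ are removed; see (\ref{eq:anova}). For $t=2$ one removes the mean, the
main effects and the two-factor interactions. The main result of Loh (2008), his
Theorem 2, reads as follows.

\begin{tm}[Loh] \label{tm:loh}
Let $t=2$ and $d\geq 3$. Suppose that the partial derivatives of $f$ of order $d$ satisfy a
H\"{o}lder condition on $[0,1)^d$ with some exponent $\beta\in (0,1]$, and that
$\int f_{rem}^2>0$. If $\hat{\mu}$ is any of $\hat{\mu}_{oas}$, $\hat{\mu}_{oal}$,
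$\hat{\mu}^*_{oal}$, then $(\hat{\mu}-\mu)/{\rm Var}(\hat{\mu})^{1/2}\rightarrow N(0,1)$ in
law as $q\rightarrow\infty$.
\end{tm}

Such an $f$ is bounded, so Theorem \ref{tm:loh} is contained in the next theorem, which is
the one we prove.

\begin{tm} \label{tm:main}
Let $2\leq t<d$ and $f\in L^2([0,1)^d)$, and let $\hat{\mu}$ be any of $\hat{\mu}_{oas}$,
$\hat{\mu}_{oal}$, $\hat{\mu}^*_{oal}$. Put $\tau^2=\int f_{rem}^2$. Then as
$q\rightarrow\infty$,
\begin{equation}
n\, {\rm Var}(\hat{\mu})\rightarrow \tau^2
\qquad\mbox{and}\qquad
n^{1/2}(\hat{\mu}-\mu)\rightarrow N(0,\tau^2) \mbox{ in law.}
\label{eq:main}
\end{equation}
In particular, if $\tau^2>0$ then
$(\hat{\mu}-\mu)/{\rm Var}(\hat{\mu})^{1/2}\rightarrow N(0,1)$ in law.
\end{tm}

Section 2 bounds the variance of $\hat{\mu}$ by $2^t n^{-1}\int f^2$. The method there,
diagonalizing the covariance in a Haar-type basis, follows the treatment of scrambled nets
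in Owen (1997); see also Owen (1994). Section 3 realizes each $\pi_j$ as the ranks of
independent uniform variables and conditions on their order statistics, a device that
H\'{a}jek (1961) used for linear rank statistics. The variance bound, applied to a random
integrand, then replaces $\hat{\mu}$ by a proxy built from independent variables. The proxy
is a degenerate incomplete $U$-statistic [compare Blom (1976) and Janson (1984)], and we
treat it as a martingale, as Hall (1984) and de Jong (1990) did for other degenerate
statistics. The martingale central limit theorem is the only result we quote, apart from
textbook facts. The Appendix holds a counting lemma and the proof of
Theorem \ref{tm:main}, and recovers Loh's multivariate theorem as a corollary.

The limiting variance in (\ref{eq:main}) goes back to Owen (1992a), (1994) and Tang (1993).
Loh (1996) treated $\hat{\mu}_{oas}$ for $d=3$ and $t=2$, with a rate of convergence.
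Loh (2008) proved Theorem \ref{tm:loh} by the multivariate form of Stein's method, which
called for a long case analysis of fourth moments. The closest later work that we know of
is He and Qian (2014). They allow any strength, any $f$ continuous on $[0,1]^d$, and certain
arrays with more than $q^t$ rows, which we do not consider. Extending the method of moments
of Owen (1992b), they describe the conditional density of each design point given the
preceding ones, and estimate mixed moments of every order by induction. Both of these
proofs compute higher moments under the permutation distribution, where many terms are
small without being zero and their orders must be tracked. Here the permutation
distribution enters only through pairs of points. Fourth moments are needed only for
independent variables, where most terms vanish and the rest need only be counted.

Throughout, $\|\cdot\|$ is the norm of $L^2([0,1)^d)$, unmarked integrals are over
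$[0,1)^d$, and ${\cal I}\{\cdot\}$ is an indicator. Limits are taken with $d$, $t$ and $f$
fixed, along an arbitrary sequence of arrays with $q\rightarrow\infty$. Constants in
$O(\cdot)$ do not depend on $q$ or $A$.

\section{ANOVA decomposition and a variance bound}

Let $M_j$ be the operator that integrates out $x_j$. The $M_j$'s are commuting orthogonal
projections on $L^2([0,1)^d)$. For $u\subseteq \{1,\ldots,d\}$, put
$f_u=\prod_{j\in u}(1-M_j)\prod_{j\notin u}M_j f$. Then
\begin{equation}
f=\sum_u f_u, \qquad \mbox{and we define}\qquad f_{rem}=\sum_{|u|>t} f_u.
\label{eq:anova}
\end{equation}
The $f_u$'s are mutually orthogonal. Each $f_u$ depends only on the $x_j$ with $j\in u$, and
integrates to zero in any one of them. If $f$ is continuous on $[0,1]^d$, so is each $f_u$.

From now on $(Z_1,\ldots,Z_n)$ stands for either $(X_1,\ldots,X_n)$ or $(Y_1,\ldots,Y_n)$, and
\[
T(g)=n^{-1/2}\sum_{i=1}^n \Big[ g(Z_i)-\int g \Big].
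\]
In both cases the $d$ columns of $(Z_{i,j})$ are independent, and
$\lfloor qZ_{i,j}\rfloor=\pi_j(a_{i,j})$. The latter fact and (\ref{eq:oa}) give
\begin{equation}
\mbox{$T(g)=0$ if $g(x)$ is a function of at most $t$ of
$\lfloor qx_1\rfloor,\ldots,\lfloor qx_d\rfloor$.}
\label{eq:exact}
\end{equation}

\begin{pn} \label{pn:var}
For every $g\in L^2([0,1)^d)$, we have $E[T(g)^2]\leq 2^t\|g\|^2$.
\end{pn}
\begin{proof}[\sc Proof.]
Choose an orthonormal basis $e_0=1,e_1,e_2,\ldots$ of $L^2([0,1))$ such that, for each
$N\in\{1,q,n\}$, the first $N$ members span the functions of $\lfloor Nx\rfloor$. This is
possible because the three spaces are nested. The kernels of the projections onto these
spaces are
\[
K_N(x,y)=\sum_{r<N}e_r(x)e_r(y)=N\,{\cal I}\{\lfloor Nx\rfloor=\lfloor Ny\rfloor\}.
\]
By construction, for $i\neq k$ the pair $(Z_{i,j},Z_{k,j})$ has density
\[
\begin{array}{ll}
(qK_1-K_q)/(q-1) & \mbox{if $a_{i,j}\neq a_{k,j}$},\\[2pt]
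K_q & \mbox{if $a_{i,j}=a_{k,j}$ and $Z=X$},\\[2pt]
(pK_q-K_n)/(p-1) & \mbox{if $a_{i,j}=a_{k,j}$ and $Z=Y$}.
\end{array}
\]
Each density is a linear combination of the functions $e_r(x)e_r(y)$. Hence
$E[e_r(Z_{i,j})e_s(Z_{k,j})]=0$ for $r\neq s$, and this also holds when $i=k$. The numbers
$\rho_{j,r}(i,k)=|E[e_r(Z_{i,j})e_r(Z_{k,j})]|$ are at most $1$, and reading off coefficients
gives
\begin{eqnarray}
1\leq r<q: && \rho_{j,r}(i,k)=\frac{1}{q-1} \quad\mbox{if $a_{i,j}\neq a_{k,j}$},
\label{eq:low}\\
r\geq q: && \rho_{j,r}(i,k)\leq \frac{{\cal I}\{a_{i,j}=a_{k,j}\}}{p-1}
\quad\mbox{if $i\neq k$}.
\label{eq:high}
\end{eqnarray}

The products $e(x)=\prod_{j=1}^d e_{r_j}(x_j)$ form an orthonormal basis of $L^2([0,1)^d)$.
Since the columns are independent and $T(1)=0$, the variables $T(e)$ are mutually
orthogonal. For fixed $q$ the linear map $T$ is continuous in mean square, as each $Z_i$ is
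uniform. So it is enough to prove $E[T(e)^2]\leq 2^t$ for each nonconstant $e$. We have
\[
E[T(e)^2]\leq \frac{1}{n}\sum_{i=1}^n \sum_{k=1}^n \prod_{j=1}^d \rho_{j,r_j}(i,k).
\]
If some $r_j\geq q$, keep only that factor of the product; by (\ref{eq:high}) the sum over
$k$ is at most $1+(p-1)/(p-1)=2$. Suppose then that all $r_j<q$. If at most $t$ of them are
nonzero, $T(e)=0$ by (\ref{eq:exact}). Otherwise keep $t$ factors with $r_j\neq 0$. As $k$
varies, row $k$ displays every $t$-tuple once in these $t$ columns, so by (\ref{eq:low}) the
sum over $k$ is at most $[1+(q-1)/(q-1)]^t=2^t$.
\end{proof}

\section{A central limit theorem for a proxy statistic}

Let $\xi_{j,c}$, $1\leq j\leq d$, $0\leq c\leq q-1$, be independent and uniform on $[0,1)$,
and independent of the objects in (b)--(d). Take $\pi_j(c)$ to be the rank, counted from $0$,
of $\xi_{j,c}$ among $\xi_{j,0},\ldots,\xi_{j,q-1}$. These permutations have the law required
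in (a). Define
\[
\eta_i=(\xi_{1,a_{i,1}},\ldots,\xi_{d,a_{i,d}}), \qquad
S=n^{-1/2}\sum_{i=1}^n f_{rem}(\eta_i).
\]

\begin{pn} \label{pn:proxy}
If $f$ is continuous on $[0,1]^d$, then $E\{[T(f)-S]^2\}\rightarrow 0$.
\end{pn}
\begin{proof}[\sc Proof.]
For $y\in[0,1)$, let $\phi_j(y)$ be the value of rank $\lfloor qy\rfloor$ among
$\xi_{j,0},\ldots,\xi_{j,q-1}$, so that $\phi_j$ is their empirical quantile function. Put
$\phi(x)=(\phi_1(x_1),\ldots,\phi_d(x_d))$. Then $\phi(Z_i)=\eta_i$. Ranks are independent of
order statistics, so $\phi$ is independent of $(Z_1,\ldots,Z_n)$. By (\ref{eq:exact}),
$T(f_u\circ\phi)=0$ whenever $|u|\leq t$. Thus $T(f\circ\phi)=T(f_{rem}\circ\phi)$, which
rearranges to
\begin{equation}
T(f)-S=T(f-f\circ\phi)-\sum_{|u|>t} n^{1/2}\int f_u\circ\phi .
\label{eq:identity}
\end{equation}

Conditioning on $\phi$ and applying Proposition \ref{pn:var}, we get
\[
E[T(f-f\circ\phi)^2]\leq 2^t E\|f-f\circ\phi\|^2 .
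\]
This tends to $0$, because $f$ is bounded and uniformly continuous and, by the
Glivenko--Cantelli theorem, $\sup_y|\phi_j(y)-y|\rightarrow 0$ in probability.

Next, $\int f_u\circ\phi$ is the average of the $q^{|u|}$ variables
$f_u(\xi_{j,c_j}: j\in u)$, one for each choice of symbols $(c_j: j\in u)$. Two distinct
choices differ at some $j\in u$, and integrating out $\xi_{j,c_j}$ shows that the two
variables are orthogonal. So each term of the sum in (\ref{eq:identity}) has second moment
$nq^{-|u|}\|f_u\|^2\leq \|f_u\|^2/q$.
\end{proof}

We use the martingale central limit theorem in the following form, which is a special case
of Theorem 2.3 of McLeish (1974).

\begin{la} \label{la:mart}
For each $q$, let $(D_{q,\alpha})_\alpha$ be a finite sequence of martingale differences. If
$E\max_\alpha D_{q,\alpha}^2\rightarrow 0$ and $\sum_\alpha D_{q,\alpha}^2$ converges in
probability to a constant $\tau^2>0$, then $\sum_\alpha D_{q,\alpha}\rightarrow N(0,\tau^2)$
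in law.
\end{la}

\begin{tm} \label{tm:proxy}
If $f$ is continuous on $[0,1]^d$ and $\tau=\|f_{rem}\|$, then $E(S^2)\rightarrow\tau^2$ and
$S\rightarrow N(0,\tau^2)$ in law.
\end{tm}
\begin{proof}[\sc Proof.]
If $\tau=0$ then $S=0$, so assume $\tau>0$. Let $g_j$ be the sum of those $f_u$ with $|u|>t$
and $\max u=j$. Then $f_{rem}=\sum_j g_j$ and $\tau^2=\sum_j\|g_j\|^2$, and
\[
S=\sum_{j=1}^d\sum_{c=0}^{q-1}D_{j,c}, \qquad\mbox{where}\qquad
D_{j,c}=n^{-1/2}\sum_{i:\, a_{i,j}=c} g_j(\eta_i).
\]
The variable $D_{j,c}$ involves only $\xi_{j,c}$ and the $\xi$'s of columns $1,\ldots,j-1$,
and it integrates to zero in $\xi_{j,c}$. So the $D_{j,c}$'s are martingale differences when
the $\xi_{j,c}$'s are revealed in lexicographic order. We shall show that for each $j$,
\begin{equation}
\sum_c D_{j,c}^2\rightarrow \|g_j\|^2 \mbox{ in mean square}
\qquad\mbox{and}\qquad \sum_c E(D_{j,c}^4)\rightarrow 0.
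\label{eq:goal}
\end{equation}
The theorem then follows from Lemma \ref{la:mart}, since $E(S^2)=\sum_{j,c}E(D_{j,c}^2)$ and
$(E\max_{j,c} D_{j,c}^2)^2\leq\sum_{j,c}E(D_{j,c}^4)$.

Fix $j$, and write $G_i=g_j(\eta_i)$ and $B=\sup|g_j|$. Then $D_{j,c}^2=Q_c+R_c$, where
\[
Q_c=\frac{1}{n}\sum_{i:\, a_{i,j}=c}G_i^2\leq \frac{B^2}{q}, \qquad
R_c=\frac{1}{n}\sum_{i\neq k:\, a_{i,j}=a_{k,j}=c}G_iG_k .
\]
Rows that agree in no column give independent $G$'s, and a given row agrees somewhere with
at most $dn/q$ rows. Hence $\sum_c Q_c=n^{-1}\sum_i G_i^2$ has mean $\|g_j\|^2$ and variance
at most $dB^4/q$.

Say that row $i$ is {\em covered} by rows $k,l,m$ if $a_{i,v}\in\{a_{k,v},a_{l,v},a_{m,v}\}$
for at least $t+1$ columns $v$. If it is not, then every $u$ with $|u|>t$ contains a column
$v$ such that $\xi_{v,a_{i,v}}$ does not occur in $G_kG_lG_m$. Integrating out that variable
gives $E[f_u(\eta_i)G_kG_lG_m]=0$. Therefore $E(G_iG_kG_lG_m)=0$ unless each of the four rows
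is covered by the other three. Now expand all the products $R_cR_{c'}$. By
Lemma \ref{la:count} in the Appendix, only $O(n^2/q)$ terms in total have nonzero
expectation, and each is bounded by $B^4/n^2$. Hence
\[
\sum_{c,c'}|E(R_cR_{c'})|=O(1/q).
\]
This shows that $\sum_c R_c\rightarrow 0$ in mean square, and also that
\[
\sum_c E(D_{j,c}^4)\leq \frac{2B^4}{q}+2\sum_c E(R_c^2)=O(1/q).
\]
Both parts of (\ref{eq:goal}) are proved.
\end{proof}

\section{Appendix}

\begin{la} \label{la:count}
Let ${\cal P}$ be the set of ordered pairs of distinct rows of $A$ that agree in at least one
column. There are $O(n^2/q)$ choices of $(i,k)\in{\cal P}$ and $(l,m)\in{\cal P}$, possibly
overlapping, such that each of $i,k,l,m$ is covered by the other three.
\end{la}
\begin{proof}[\sc Proof.]
Suppose that $i,k$ agree in exactly $r$ columns and $l,m$ in exactly $s$ columns. By symmetry
between the two pairs, it is enough to count for fixed $r,s$ with $1\leq s\leq r\leq t-1$. We
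apply (\ref{eq:oa}) three times; each time the columns and symbols to be prescribed can be
selected in $O(1)$ ways. There are $n$ choices of $i$, and then $O(q^{t-r})$ choices of $k$.
Row $l$ is covered and agrees with $m$ in only $s$ columns, so it agrees with $i$ or $k$ in at
least $t+1-s$ columns. This leaves $O(q^{s-1})$ choices of $l$. Finally, row $m$ is covered by
$i,k,l$, which leaves $O(1)$ choices. The total is $O(nq^{t-r+s-1})=O(n^2/q)$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{tm:main}.]
First let $\hat{\mu}$ be $\hat{\mu}_{oas}$ or $\hat{\mu}_{oal}$, so that
$n^{1/2}(\hat{\mu}-\mu)=T(f)$. For $f$ continuous on $[0,1]^d$, (\ref{eq:main}) follows from
Proposition \ref{pn:proxy} and Theorem \ref{tm:proxy}. For general $f\in L^2([0,1)^d)$ and
$\varepsilon>0$, choose $h$ continuous on $[0,1]^d$ with $\|f-h\|\leq\varepsilon$. Then
$\|f_{rem}-h_{rem}\|\leq\varepsilon$, and Proposition \ref{pn:var} gives
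$E\{[T(f)-T(h)]^2\}\leq 2^t\varepsilon^2$ for every $q$. So the standard deviations of $T(f)$
and $T(h)$ differ by at most $2^{t/2}\varepsilon$, and their characteristic functions at
$\theta$ differ by at most $2^{t/2}\varepsilon|\theta|$. Letting $q\rightarrow\infty$ and then
$\varepsilon\rightarrow 0$ proves (\ref{eq:main}) for $f$.

Given $\gamma$, the estimator $\hat{\mu}^*_{oal}$ is $\hat{\mu}_{oal}$ for the integrand
$f(x_{\gamma(1)},\ldots,x_{\gamma(d)})$, which has the same $\mu$ and $\tau$ as $f$. Averaging
the conditional second moments and laws of $n^{1/2}(\hat{\mu}^*_{oal}-\mu)$ over the $d!$
values of $\gamma$ proves (\ref{eq:main}) for $\hat{\mu}^*_{oal}$. The last assertion follows
from (\ref{eq:main}) by Slutsky's theorem.
\end{proof}

Loh (2008) reached Theorem \ref{tm:loh} through a joint limit theorem, his Theorem 3, which
can now be deduced in turn. For $1\leq \ell\leq d-t$, let $h_\ell=\sum_{|u|=t+\ell}f_u$, and let
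$\bar{h}_\ell$ be obtained by averaging $h_\ell$ over each cube of the grid of side $1/q$. Put
$V_\ell=T(\bar{h}_\ell)/\{E[T(\bar{h}_\ell)^2]\}^{1/2}$. For $t=2$ these are the components of
Loh's vector $V$. When $\|h_\ell\|=0$ the ratio is $0/0$, so such indices must be left out.

\begin{cy}
For $f\in L^2([0,1)^d)$, the vector $(V_\ell: \|h_\ell\|>0)$ converges in law to a standard
multivariate normal vector.
\end{cy}
\begin{proof}[\sc Proof.]
A combination $h=\sum_\ell\theta_\ell h_\ell$ satisfies $h_{rem}=h$ and
$\|h\|^2=\sum_\ell\theta_\ell^2\|h_\ell\|^2$. By Theorem \ref{tm:main} and the
Cram\'{e}r--Wold device, the $T(h_\ell)$'s converge jointly to independent $N(0,\|h_\ell\|^2)$
variables, and $E[T(h_\ell)^2]\rightarrow\|h_\ell\|^2$. Since
$\|\bar{h}_\ell-h_\ell\|\rightarrow 0$, Proposition \ref{pn:var} shows that the same is true of
the $T(\bar{h}_\ell)$'s.
\end{proof}

\end{document}
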